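\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,mathtools,amssymb,amsthm,enumerate,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\let\eps\varepsilon
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\EE}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\title{Constructive Partitioning for Algebraic Curves in $\reals^3$\\ by Random Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Aronov, Ezra, and Zahl showed that, given $n$ algebraic curves of bounded degree in
$\reals^3$ and a parameter $D$, one can divide space into $O(D^3\log^3D)$ open cells, each met by
$O(n/D^2)$ of the curves. Their algorithm takes $O_D(n^2)$ expected time, and a separate
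implementation for lines takes $O_D(n^{4/3}\polylog n)$.

We give a short proof of their theorem that uses no polynomial partitioning theorem, not even the
one for points. Our polynomials are obtained by interpolation through a few random points at which
one curve passes over another. They are analyzed by a lemma about three points and one linear
recurrence. The proof also improves the result: the number of cells is $O(D^3\log^2D)$, the
algebraic part of the boundary has degree $O(D)$, the curves need not be in general position, and
the expected number of operations is $n\poly(D)$, for lines and curves alike.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph*{Partitioning polynomials.}
Guth~\cite{Guth} extended the polynomial partitioning theorem of Guth and Katz~\cite{GK} from points
to varieties. For $n$ curves of bounded degree in $\reals^3$, his theorem provides a non-zero
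polynomial $f$ of degree at most $D$ such that each of the $O(D^3)$ components of
$\reals^3\setminus Z(f)$ meets $O(n/D^2)$ curves. Here $Z(f)$ denotes the zero set of $f$. The proof
is topological and does not say how to find $f$.

For points, an efficient algorithm was given by Agarwal, Matou\v{s}ek, and Sharir~\cite{AMS}. Aronov,
Ezra, and Zahl~\cite{AEZ} used it to build a substitute for Guth's partition of curves, in which the
cells are bounded by an algebraic surface of degree $O(D\log D)$ together with some vertical walls.
Their algorithm lists all the places where one curve passes over another, and so takes quadratic
time. For lines they reach $O_D(n^{4/3}\polylog n)$ by running the algorithm of~\cite{AMS} on a
compressed version of this list. Subsequently Agarwal, Aronov, Ezra, and Zahl~\cite{AAEZ} computed
Guth's polynomial itself, in any fixed dimension. They rely on Guth's theorem for its existence, and
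search for it by quantifier elimination on a random sample, in expected time
$O(n\poly(D)+e^{\poly(D)})$.

\paragraph*{Model of computation.}
As in~\cite{AEZ}, we work on a randomized real RAM that can find the real roots of a univariate
polynomial in time depending only on its degree. An \emph{operation} is an ordinary step of the
machine, a random draw, or one such root computation in degree $\poly(D)$. Thus $n\poly(D)$
operations take $O_D(n)$ time, and they take $n\poly(D)$ time if the cost of root finding is
polynomial in the degree.

\paragraph*{Our result.}
We reprove the main theorem of~\cite{AEZ} in the following stronger form.

\begin{theorem}[Informal version]
\label{thm:informal}
Given $n$ irreducible algebraic curves of bounded degree in $\reals^3$ and an integer $D\ge2$, one
can divide $\reals^3$ into a boundary and $O(D^3\log^2D)$ open cells, each meeting at most $n/D^2$
curves. The boundary consists of an algebraic surface of degree $O(D)$ and of walls that, apart
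from a few exceptional curves, are met only a small number of times. The construction takes an
expected $n\poly(D)$ operations.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. We keep the two-step plan of~\cite{AEZ}: first use a
polynomial to control the crossings between the $xy$-projections of the curves, and then refine by a
planar decomposition. The first step, which is where the work lies, is new. Its starting point is that a
region meeting $k$ curves contains both points of only $O(k^2)$ crossings. Hence, to know which
regions need splitting, it suffices to count curves. In each of the regions that meet the most curves we pick
one random crossing, and we pass a polynomial through the chosen points. We never check whether this
polynomial splits anything well. We only show that, up to a small additive term, it reduces a sum of
squares by a constant factor in expectation.

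Most of the machinery of~\cite{AEZ} then becomes unnecessary: the partitioning theorem for points,
the induction over acceptable and unacceptable cells built on top of it, the computation of connected
components in $\reals^3$, the separate cases of large $D$ and of vertical lines, and the whole
compressed implementation for lines. In the second step a plain $\eps$-net replaces optimal
cuttings. Unlike~\cite{AAEZ}, we use neither Guth's theorem nor a search in the space of
polynomials. On the other hand, as in~\cite{AEZ}, our boundary is not a single algebraic surface.

Several ingredients are borrowed. The distinction between split and unsplit crossings appears in the
algorithm for lines in~\cite{AEZ}. Interpolating through one random point of each set, and analyzing
this in a pencil of polynomials, is the idea behind~\cite[Section~3]{AMS}; our
Lemma~\ref{lem:three} replaces that analysis by the proof of Radon's theorem. Geometrically growing
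degrees come from~\cite{GK,AMS}, and the second step is the standard sampling technique
of~\cite{Clarkson,HW}.

\paragraph*{An application: Depth cycles.}
The decomposition of~\cite{AEZ} was designed to make algorithmic a theorem of Aronov and
Sharir~\cite{AS} on cutting lines so as to remove all depth cycles. In Section~\ref{sec:application} we
note that ours can be used in its place.

\section{Partitioning for Algebraic Curves in $3$-Space}
\label{sec:decomposition}

Let $\LL$ be a set of $n$ irreducible algebraic curves in $\reals^3$, each defined by polynomials of
degree at most $b$, and let $D\ge2$. Implicit constants depend only on $b$. A star denotes
projection to the $xy$-plane, and \emph{vertical} means parallel to the $z$-axis.

We use the basic properties of semi-algebraic sets~\cite{BPR}; for example, a set of constant
description complexity has $O(1)$ connected components. We also use two classical bounds for a
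non-zero polynomial $f$. By \emph{Warren's bound}~\cite{Warren}, $\reals^3\setminus Z(f)$ has
$O((1+\deg f)^3)$ components. By \emph{B\'ezout's bound} (see~\cite{BB} for real curves), a curve
of $\LL$ that does not lie in $Z(f)$ meets it in $O(\deg f)$ points.

\paragraph*{General position.}
We assume nothing more about the curves, but choose coordinates so that
\begin{enumerate}
\item[(G1)] no curve has infinitely many points in a plane $x=\text{const}$, and
\item[(G2)] for all $\gamma,\gamma'\in\LL$, possibly equal, only finitely many pairs of distinct
points $(p,p')\in\gamma\times\gamma'$ lie on a common vertical line.
\end{enumerate}
A random linear change of coordinates achieves this with probability one.\footnote{Random integers
suffice. For each pair of curves the bad matrices lie in a hypersurface of degree $O(1)$, so by the
Schwartz--Zippel lemma a matrix with entries drawn from a range of size $O(n^2)$ is good with
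probability at least $1/2$. One then restarts the algorithm if it encounters a violation of (G1) or
(G2), or if its output fails a bound of Theorem~\ref{thm:main}; these bounds can be checked curve by
curve.} Indeed, if (G1) fails for $\gamma$, then $x$ is constant on $\gamma$ by B\'ezout's bound,
which confines $x$ to a proper subspace of the linear forms. For (G2), map each pair of distinct
points $(p,p')\in\gamma\times\gamma'$ to the direction of $p'-p$. This semi-algebraic map has a
domain of dimension at most two, so the directions with an infinite fiber form a set of dimension at
most one.

\begin{definition}
A \emph{crossing} is a tuple $(\gamma,p,\gamma',p')$ with $p\in\gamma\in\LL$,
$p'\in\gamma'\in\LL$, $(\gamma,p)\ne(\gamma',p')$, and $p^*=(p')^*$. We call $p$ its \emph{first
point}. The crossing \emph{lies in} a set if both $p$ and $p'$ do.
\end{definition}

Distinct curves of $\LL$ share finitely many points. Together with (G2), this shows that an ordered
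pair of curves has finitely many crossings, and hence at most $B$, for an integer constant $B\ge1$.

Let $P=f_1\cdots f_j$ be a product of non-zero polynomials. A \emph{class} is a maximal non-empty subset of
$\reals^3\setminus Z(P)$ on which each $f_i$ has constant sign. A class is a union of components of
$\reals^3\setminus Z(P)$, and in particular it is open. For a class $\sigma$, let $k_\sigma$ be the
number of curves that meet $\sigma$, and let $X_\sigma$ be the number of crossings that lie in
$\sigma$. Then
\begin{equation}
\label{eq:key}
X_\sigma\le Bk_\sigma^2 .
\end{equation}

By (G1), a cylindrical algebraic decomposition~\cite{BPR} partitions each curve into $O(1)$ points
and open arcs, each arc being the graph of a continuous map $x\mapsto(y(x),z(x))$. Deleting $Z(P)$
leaves $O(1+\deg P)$ such points and arcs per curve, by B\'ezout's bound. We call them
\emph{pieces}. Each piece has constant description complexity and lies in a single class. Let
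$m_\sigma\ge k_\sigma$ be the number of pieces in $\sigma$. Thus, if $d\ge1$ and $\deg P=O(d)$, then
\begin{equation}
\label{eq:counts}
\text{there are $O(d^3)$ classes,}\qquad\text{and}\qquad
\sum_\sigma k_\sigma\le\sum_\sigma m_\sigma=O(nd).
\end{equation}

\subsection{The First Step: Splitting the Crossings}
\label{sec:first}

Our aim is a polynomial of degree $O(D)$ for which only $O(n^2/D)$ crossings lie in classes.

List the monomials in $x,y,z$ by increasing degree, breaking ties in a fixed way. For a finite set
$S\subset\reals^3$, let $F_S$ be the monic polynomial that vanishes on $S$ and whose leading monomial
comes earliest in the list. It is unique, since the difference of two such polynomials would have an
earlier leading monomial. There are more than $d^3$ monomials of degree at most $2d$, so
\begin{equation}
\label{eq:degree}
|S|\le d^3\quad\Longrightarrow\quad\deg F_S\le2d .
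\end{equation}

\begin{lemma}
\label{lem:three}
Let $S\subset\reals^3$ be finite. Any three points of $\reals^3$, not necessarily distinct, can be
labeled $p_1,p_2,p_3$ so that $f=F_{S\cup\{p_3\}}$ satisfies $f(p_1)f(p_2)\le0$.
\end{lemma}

\begin{proof}
Consider the space of polynomials that vanish on $S$ and use only the first $s$ monomials. Its
dimension is unbounded and grows by at most one when $s$ does, so for some $s$ it is a
two-dimensional space $V$. For any point $p$, some non-zero member of $V$ vanishes at $p$, and
therefore $F_{S\cup\{p\}}\in V$.

The evaluations at the three points are linearly dependent on $V$. So there is a non-zero vector
$\lambda$ with
\[
\lambda_1f(p_1)+\lambda_2f(p_2)+\lambda_3f(p_3)=0\qquad\text{for all $f\in V$.}
\]
Either a coordinate of $\lambda$ is zero or two coordinates have the same sign. Hence, after relabeling and
possibly negating $\lambda$, we have $\lambda_1>0$ and $\lambda_2\ge0$. For $f=F_{S\cup\{p_3\}}$ the last
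term vanishes, so $f(p_1)f(p_2)=-(\lambda_2/\lambda_1)f(p_2)^2\le0$.
\end{proof}

\paragraph*{The construction.}
Put $d_j\coloneqq1.03^j$, and let $J$ be the first index with $d_J\ge D$. We begin with the single
class $\reals^3$. In round $j=1,\dots,J$ we write $d=d_j$, consider the classes of
$f_1,\dots,f_{j-1}$, and do the following.
\begin{enumerate}
\item Among the classes that meet a curve, \emph{select} the $\lfloor d^3\rfloor$ with the largest
$k_\sigma$, or all of them if there are fewer.
\item For each selected class $\sigma$, independently, make $\lceil d^4\rceil$ trials. A trial draws
a uniformly random triple $(\gamma,\gamma',i)\in\LL\times\LL\times\{1,\dots,B\}$. It succeeds if
$(\gamma,\gamma')$ has an $i$th crossing (in lexicographic order) and this crossing lies in $\sigma$. If
some trial succeeds, record the first point of the crossing found by the earliest successful trial.
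\item Set $f_j\coloneqq F_S$, where $S$ is the set of points recorded in this round.
\end{enumerate}

\begin{lemma}
\label{lem:first}
The polynomial $P=f_1\cdots f_J$ has degree $O(D)$, and its classes satisfy
$\EE\bigl[\sum_\sigma X_\sigma\bigr]=O(n^2/D)$.
\end{lemma}

\begin{proof}
By \eqref{eq:degree} we have $\deg f_j\le2d_j$, so $\deg(f_1\cdots f_j)=O(d_j)$ for every outcome of the
random choices. This proves the first claim, and shows that \eqref{eq:counts} is available in every
round. Let
\[
\Phi_j\coloneqq\sum_\sigma X_\sigma^2 ,
\]
summed over the classes of $f_1,\dots,f_j$. Condition on the rounds before round $j$, and put $d=d_j$.
For a class $\sigma$ at the start of the round, let $Y_\sigma$ be the contribution to $\Phi_j$ of the
classes into which $f_j$ splits $\sigma$. In other words, $Y_\sigma$ counts the ordered pairs of
crossings in $\sigma$ that still lie in a common class after the round. Always $Y_\sigma\le X_\sigma^2$.

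By \eqref{eq:counts}, a class that is not selected has $k_\sigma=O(nd)/d^3$, and hence
$X_\sigma=O(n^2/d^4)$ by \eqref{eq:key}. So there is a constant $A\ge B$ such that every class with
$X_\sigma>An^2/d^4$ is selected. Call these classes \emph{rich}. The other classes contribute at most
$O(d^3)\cdot(An^2/d^4)^2=O(n^4/d^5)$ to $\Phi_j$.

Let $\sigma$ be rich. Each of its trials succeeds with probability $X_\sigma/(Bn^2)\ge d^{-4}$, so
some trial succeeds with probability at least $1-1/e>1/2$. Condition on this event and on the set $S'$ of
points recorded for the other classes. The crossing $c$ found in $\sigma$ is then uniformly
distributed among the $X_\sigma$ crossings in $\sigma$, and $f_j=F_{S'\cup\{p(c)\}}$, where $p(c)$ is
the first point of $c$. Call a triple $(c,c',c'')$ of crossings in $\sigma$ \emph{bad} if
$F_{S'\cup\{p(c)\}}$ has the same non-zero sign at $p(c')$ and $p(c'')$. Then $Y_\sigma$ is at most
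the number of bad triples that begin with the crossing found. By Lemma~\ref{lem:three}, at most two of the
three cyclic shifts of any triple are bad, so there are at most $\frac23X_\sigma^3$ bad triples. The
conditional expectation of $Y_\sigma$ is therefore at most $\frac23X_\sigma^2$. Allowing for the
failure of all trials,
\[
\EE[Y_\sigma]\le\tfrac12\cdot\tfrac23X_\sigma^2+\tfrac12X_\sigma^2=\tfrac56X_\sigma^2 .
\]

Summing over the classes and averaging over the earlier rounds, we obtain
\[
\EE[\Phi_j]\le\tfrac56\EE[\Phi_{j-1}]+O(n^4/d_j^5).
\]
Since $\frac56\cdot1.03^5<0.97$, the numbers $a_j\coloneqq d_j^5\EE[\Phi_j]$ satisfy
$a_j\le0.97a_{j-1}+O(n^4)$, and $a_0\le B^2n^4$. Hence $a_J=O(n^4)$, that is,
$\EE[\Phi_J]=O(n^4/D^5)$. There are $O(D^3)$ classes at the end, so the inequalities of
Cauchy--Schwarz and Jensen give
\[
\EE\Bigl[\sum_\sigma X_\sigma\Bigr]\le\sqrt{O(D^3)\,\EE[\Phi_J]}=O(n^2/D).\qedhere
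\]
\end{proof}

\subsection{The Second Step: Vertical Walls}
\label{sec:second}

A class may still meet many curves. We subdivide it along the projections of a random sample of its
pieces. Lemma~\ref{lem:first} ensures that these projections seldom intersect.

\paragraph*{Trapezoids and $\eps$-nets.}
We recall two standard tools. Take $r$ points and $x$-monotone algebraic arcs of bounded degree in the
plane, with $\chi<\infty$ intersections, counted separately for each pair. From every given point,
endpoint (possibly at infinity), and intersection point, draw segments in both $y$-directions up to
the next arc, or to infinity. This \emph{trapezoidal decomposition}~\cite{AgS} has
$O(1+r+\chi)$ open faces, called \emph{trapezoids}. They have constant description complexity and
are disjoint from the $r$ given objects.

The \emph{$\eps$-net theorem}~\cite{HW} states that, in a set system of bounded VC-dimension on $m$
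elements, $O(\eps^{-1}\log(2/(\eps\delta)))$ independent uniform draws hit every set of more than
$\eps m$ elements with probability at least $1-\delta$. We apply it to the pieces in a class, where
each trapezoid defines the set of pieces whose projections meet it. This relation is semi-algebraic
of constant complexity, so the VC-dimension is bounded~\cite[Section~10.3]{Mat}.

\paragraph*{The construction.}
Put $t\coloneqq n/D^2$. In each class $\sigma$ with $m_\sigma>t$, draw
$r_\sigma\coloneqq\lceil C(m_\sigma/t)\log D\rceil$ pieces independently and uniformly, where $C$ is a
large constant. In the other classes put $r_\sigma\coloneqq0$. Let $T_\sigma$ be the set of
trapezoids in the decomposition defined by the projections of the pieces drawn in $\sigma$; if none are drawn,
the only trapezoid is the whole plane. The \emph{cells} are the sets
\[
\sigma\cap(\Delta\times\reals),\qquad\text{$\sigma$ a class, $\Delta\in T_\sigma$.}
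\]
By \eqref{eq:counts}, we always have
\begin{equation}
\label{eq:sample}
\sum_\sigma r_\sigma=O\Bigl(\frac{nD\log D}{t}\Bigr)=O(D^3\log D).
\end{equation}

\begin{lemma}
\label{lem:second}
With probability at least $1/2$ over both steps, $\sum_\sigma|T_\sigma|=O(D^3\log^2D)$, and, for every
class $\sigma$, each $\Delta\in T_\sigma$ meets the projections of at most $t$ pieces in $\sigma$.
\end{lemma}

\begin{proof}
Fix $P$. The second property is trivial when $m_\sigma\le t$. Otherwise apply the $\eps$-net theorem
with $1/\eps=m_\sigma/t=O(D^3)$ and with $1/\delta=O(D^3)$ equal to four times the number of classes. A
trapezoid of $T_\sigma$ misses the projections of all the pieces drawn in $\sigma$. So, for $C$
large enough, the second property holds in all classes with probability at least $3/4$.

An intersection between the projections of two distinct pieces in $\sigma$ is a crossing that lies in
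$\sigma$. Both pieces are drawn with probability at most $(r_\sigma/m_\sigma)^2=O(t^{-2}\log^2D)$.
Averaging over $P$, and using \eqref{eq:counts}, \eqref{eq:sample}, and Lemma~\ref{lem:first}, we get
\[
\EE\Bigl[\sum_\sigma|T_\sigma|\Bigr]
=O\Bigl(D^3+D^3\log D+\frac{\log^2D}{t^2}\cdot\frac{n^2}{D}\Bigr)=O(D^3\log^2D).
\]
By Markov's inequality, the first property also holds with probability at least $3/4$.
\end{proof}

\paragraph*{Putting the steps together.}
We can now state the result in full.

\begin{theorem}[Precise form of Theorem~\ref{thm:informal}]
\label{thm:main}
Let $\LL$ be a set of $n$ irreducible algebraic curves in $\reals^3$, each defined by polynomials of
degree at most $b$, and let $D\ge2$ be an integer. Then $\reals^3$ is the disjoint union of a boundary $Z$
and cells $K_1,\dots,K_N$, with $N=O(D^3\log^2D)$, such that:
\begin{enumerate}[(a)]
\item Each $K_i$ is open and is a union of connected components of $\reals^3\setminus Z$.
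\item Each $K_i$ meets at most $n/D^2$ curves of $\LL$.
\item The set $Z$ is semi-algebraic, has empty interior, and contains $Z(P)$ for a non-zero polynomial $P$
of degree $O(D)$.
\item There is a set $\LL'\subseteq\LL$ of $O(D^3\log D)$ curves such that
\[
\sum_{\gamma\in\LL\setminus\LL',\ \gamma\not\subset Z(P)}|\gamma\cap Z|=O(nD\log^2D).
\]
\end{enumerate}
The partition, and the list of curves meeting each cell, can be computed with an expected
$n\poly(D)$ operations, and in particular in expected time $O_D(n)$.
\end{theorem}

\begin{proof}
Fix an outcome as in Lemma~\ref{lem:second}, and let $Z$ be the complement of the union of the cells.
The cells are open and pairwise disjoint, which gives (a). A curve meets
$\sigma\cap(\Delta\times\reals)$ exactly when it has a piece in $\sigma$ whose projection meets
$\Delta$, which gives (b). Let $E_\sigma$ be the part of the plane not covered by the trapezoids of
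$T_\sigma$. It consists of the projections of the pieces drawn in $\sigma$ and of finitely many
segments, rays, and lines parallel to the $y$-axis. Then
\[
Z=Z(P)\cup\bigcup_\sigma\bigl(\sigma\cap(E_\sigma\times\reals)\bigr)
\]
is semi-algebraic of dimension at most two, which gives (c).

For (d), let $\LL'$ consist of the curves from which a piece was drawn; its size is bounded by
\eqref{eq:sample}. The curves not contained in $Z(P)$ meet $Z(P)$ in $O(nD)$ points altogether. To
count their other points in $Z$, let $\alpha\subset\sigma$ be a piece of a curve outside $\LL'$. It projects
injectively, and $\alpha^*\cap E_\sigma$ is finite, by (G2) and because $\alpha^*$ is a point or an
$x$-monotone arc. If $\alpha$ is a point, it contributes at most one to the sum. If $\alpha$ is an arc, then
$h$ points of $E_\sigma$ cut $\alpha^*$ into $h+1$ subarcs, each of which is a component of
$\alpha^*\cap\Delta$ for some $\Delta\in T_\sigma$. Every set $\alpha^*\cap\Delta$ has $O(1)$
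components, so $h$ is at most a constant times the number of trapezoids of $T_\sigma$ that
$\alpha^*$ meets. Each trapezoid is counted for at most $t$ pieces, so the sum in (d) is
$O(nD+Nt)=O(nD\log^2D)$.

The running time is established in Section~\ref{sec:algorithm}.
\end{proof}

\begin{remark}
The logarithms come only from the $\eps$-nets. If these are replaced by the cuttings of de~Berg and
Schwarzkopf~\cite{dBS}, in the form for arcs used in~\cite{AEZ}, then a class is divided into
$O(1+m_\sigma/t+X_\sigma/t^2)$ cells. By \eqref{eq:counts} and Lemma~\ref{lem:first}, the expected total is
then $O(D^3)$, as in Guth's theorem.
\end{remark}

\subsection{Algorithmic Aspects}
\label{sec:algorithm}

A class is stored as its sign vector, so testing whether a point lies in it amounts to evaluating
$O(\log D)$ polynomials. We store only the classes that meet a curve. In the output, the others are merged into
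a single cell with an empty list, which affects none of (a)--(d).

Before each of the $O(\log D)$ rounds, and after the last, we compute the pieces of each curve and
their sign vectors. For one curve, these can be read from a cylindrical algebraic decomposition
adapted to its equations and to the polynomials $f_i$ found so far. There are three variables and
$O(\log D)$ polynomials of degree $O(D)$, so this takes $\poly(D)$ operations~\cite[Chapter~11]{BPR}.
Grouping the pieces by sign vector gives all the numbers $k_\sigma$ and $m_\sigma$ in $n\poly(D)$
operations. The rest of a round consists of $O(D^7)$ trials, each involving two curves, and one Gaussian
elimination with $O(D^3)$ unknowns to find $F_S$.

In the second step only $\poly(D)$ pieces are drawn, by \eqref{eq:sample}. So all the decompositions
$T_\sigma$ can be built by brute force in $\poly(D)$ operations. We then test each piece against each
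trapezoid of its class, in $n\poly(D)$ operations overall. This produces the lists of curves, and also
tells us whether the conclusions of Lemma~\ref{lem:second} hold. If they do not, we repeat both
steps. The expected number of attempts is at most two. This completes the proof of
Theorem~\ref{thm:main}.

\section{An Application: Depth Cycles among Lines}
\label{sec:application}

Consider $n$ pairwise disjoint non-vertical lines with distinct $xy$-projections. Building
on~\cite{AS}, it is shown in~\cite[Section~3]{AEZ} how to cut them into $O(n^{3/2+\eps})$ parts whose
above/below relation is acyclic, in expected time $O(n^{3/2+\eps})$. That algorithm fixes a large
constant $D$, decomposes space by an algebraic surface and vertical walls, makes $O_D(n)$ cuts, and
recurses on the lines meeting each cell. We refer to~\cite{AS,AEZ} for the cuts and for their
correctness.

Here it matters that the walls are parallel to the \emph{given} $z$-axis. Our construction can respect
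this: such lines already satisfy (G2), and (G1) holds after a generic rotation about the $z$-axis, so no other
change of coordinates is needed. With Theorem~\ref{thm:main} supplying the decomposition, the expected
running time obeys
\[
T(n)=O(D^3\log^2D)\cdot T(n/D^2)+O_D(n).
\]
For $D$ large in terms of $\eps$ this gives the same bound $O(n^{3/2+\eps})$, now without a
special construction for lines.

\end{document}
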